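# The normal field instability in a cylinder of growing radius: from a forward to a backward bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the onset of a single ferrofluid spike in a cylindrical container, including the fringing field, the contact angle, a nonlinear magnetization law and non-axisymmetric deformations. The fluid is weakly susceptible, the pool is deep and the wetting is nearly neutral. For every sufficiently large fixed radius outside a discrete set, we prove that the bifurcation is imperfect and forward. Hysteresis is possible only in a window of contact angles whose width is cubic in the small parameters. We also prove that the same fluid recovers a backward bifurcation in wider containers. A radius equal to an arbitrarily small power of the inverse susceptibility suffices. The threshold, the critical mode and the width of the hysteresis are obtained as explicit functions of the radius.

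## 1. Introduction

A side wall both selects the modes of a pattern-forming instability and forces them. In convection this forcing rounds off the onset (Daniels 1977, Hall and Walton 1977). A magnetic fluid in a vertical field, which forms spikes above a critical magnetization (Cowley and Rosensweig 1967), is forced by the meniscus and by the fringing field.

Most of the theory concerns unbounded layers. Gailitis (1977) and Friedrichs and Engel (2001) obtained the hysteretic hexagon branch by expanding the energy, a method limited to small susceptibility. Groves and Horn (2018) proved that this branch is transcritical for general magnetization laws, and Hill *et al* (2021) analysed localized radial patterns.

Less is known for finite pools. Parini and Stylianou (2017) proved the existence of equilibria, with the magnetic potential prescribed on the wall. Friedrichs and Engel (2000) described a hysteretic single spike by a trial function. Gollwitzer *et al* (2009) included wetting and fringing in an axisymmetric computation for one fluid and one container. They found an imperfect forward bifurcation, confirmed it experimentally, and asked what happens as the pool is widened. Spyropoulos *et al* (2019) computed states with two to four spikes. To our knowledge, no theorem has been available on the direction of the bifurcation in a pool with a fringing field.

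In this article we prove the change from a forward to a backward bifurcation, for small susceptibility, large depth and nearly neutral wetting. There are three results, with the radius $R$ measured in capillary lengths.

* The fringing field confines the critical mode to a central region of radius $\sim R^{3/4}$. This mode is axisymmetric (Theorem 1).
* At fixed radius the bifurcation is forward, apart from a narrow window for which we give an asymptotically sharp criterion (Theorem 2).
* The imperfection decays faster than every power of $R$. In wide containers the same fluid therefore has a hysteresis of width $\sim\chi^2R^{-3/4}/\ln R$, where $\chi$ measures the susceptibility (Theorem 3).

Section 2 sets up the equations. Sections 3 and 4 treat the critical mode and the bifurcation equation, and section 5 compares the two ranges of radii.

## 2. Governing equations

Lengths are measured in units of $\sqrt{\sigma/\rho g}$ and fields in units of $(\sqrt{\sigma\rho g}/\mu_0)^{1/2}$, where $\sigma$ is the surface tension and $\rho$ the density. Let $\Omega$ be the disc $r=|x|<R$. The fluid fills $V_\zeta=\{x\in\Omega,\ -D<z<\zeta(x)\}$, with $\int_\Omega\zeta=0$. The container is non-magnetic.

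The magnetization is parallel to the field, with modulus $M=m(\chi H)$. The function $m$ is fixed, smooth and odd, with bounded derivatives, $m'>0$ and $\sup m>2$. This covers the linear law, the Langevin law and finite sums of Langevin functions. We write $\mathbf M=F(\chi\mathbf H)$ with $F=\nabla W$. For an applied field $H_0e_z$ and a contact angle $\theta_c$, put

$$\beta=\chi H_0,\qquad b=m(\beta)^2/4,\qquad c=\cos\theta_c .$$

The control parameter is $b$. Equilibria are the critical points, at fixed volume, of

$$E=\int_\Omega\Big(\sqrt{1+|\nabla\zeta|^2}+\tfrac12\zeta^2\Big)-c\oint_{\partial\Omega}\zeta+E_m,$$

$$E_m=-\min_u\Big\{\frac12\int_{\mathbb R^3}|\nabla u|^2+\frac1\chi\int_{V_\zeta}\big[W(\beta e_z+\chi\nabla u)-W(\beta e_z)\big]\Big\}.\tag{1}$$

They satisfy the magnetostatic equations in all space, the contact angle condition, and the Young–Laplace equation with the magnetic pressure $\int M\,dH+M_n^2/2$ (Rosensweig 1985). An equilibrium is called *stable* if $E''$ is positive definite on all volume-preserving perturbations, axisymmetric or not.

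The integrand in (1) is smooth at $\chi=0$. There $E_m$ is the Coulomb energy of charges $\pm m$ on the top and the bottom of the pool. Up to a constant,

$$E_m\big|_{\chi=0}=\frac b{2\pi}\iint_{\Omega^2}\frac{dx\,dy}{\sqrt{|x-y|^2+[\zeta]^2}}-\frac b\pi\iint_{\Omega^2}\frac{dx\,dy}{\sqrt{|x-y|^2+(D+\zeta(x))^2}},\tag{2}$$

where $[\zeta]=\zeta(x)-\zeta(y)$. Apart from a constant pressure, the last term exerts a force $O(R^CD^{-3})$. We multiply this term by $dD^3$, treat $d$ as an independent parameter, and set $d=D^{-3}$ at the end.

The small parameters are $p=(\chi,c,d)$. At $p=0$ the energy is independent of $D$ and even in $\zeta$. It equals $\text{const}+\frac12Q_b+E_4+\dots$, where

$$Q_b(\zeta)=\int_\Omega(|\nabla\zeta|^2+\zeta^2)-2bN(\zeta),\qquad N(\zeta)=\frac1{4\pi}\iint_{\Omega^2}\frac{[\zeta]^2}{|x-y|^3},\tag{3}$$

$$E_4(\zeta)=\frac{3b}{16\pi}\iint_{\Omega^2}\frac{[\zeta]^4}{|x-y|^5}-\frac18\int_\Omega|\nabla\zeta|^4.\tag{4}$$

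Let $\Lambda$ be the operator of the form $N$, and $L=1-\Delta-2b\Lambda$.

We use the spaces $X=W^{7/4,4}(\Omega)\subset C^1$ and $Y=W^{-1/4,4}(\Omega)\times W^{1/2,4}(\partial\Omega)$. The Neumann problem $(1-\Delta,\partial_r):X\to Y$ is an isomorphism (Runst and Sickel 1996, ch. 3). Hölder's inequality shows that $\Lambda$ maps $W^{3/4,4}$ into $W^{-1/4,4}=(W^{1/4,4/3})^*$, so it is a compact perturbation.

A quantity is *tempered* if it is $O(R^C)$ for some $C$, and *negligible* if it is $O(R^{-j})$ for every $j$. Constants $C$ may change from line to line, and $\|\cdot\|$ is the $L^2$ norm.

**Lemma 1.** *For bounded $\beta$ and $\|\zeta\|_X+|p|\le R^{-C}$, the map $(\zeta,\beta,p)\mapsto E'\in Y$ is $C^8$ with tempered derivatives, uniformly in $D\ge R$. As a form on $H^1$, $E''$ is Lipschitz in the same variables, with a tempered constant.*

*Proof.* We rescale to the unit disc, which costs only powers of $R$. Extend $\zeta$ to a compactly supported function on the plane and set

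$$\mathcal J\zeta=\vartheta(z)\int\zeta(x+zy)j(y)\,dy .$$

Here $j$ is an even mollifier and $\vartheta$ is a cutoff to $|z|<1/2$. This is the usual inverse of the trace. It maps $X$ into $W^{2,4}(\mathbb R^3)\subset C^1$, and $W^{1-1/s,s}$ into $W^{1,s}$.

The map $\Psi=\mathrm{id}+e_z\mathcal J\zeta$ takes the flat pool $V_0$ onto $V_\zeta$. Put $B=(\det\Psi')\Psi'^{-1}$, $\mathbf g=\nabla(u\circ\Psi)$ and $h=\Psi'^{-T}\mathbf g$. Since $Be_z=e_z$, the magnetostatic problem becomes

$$\mathbf g=-\mathbb P\big[m1_{V_0}e_z+(Bh-\mathbf g)+1_{V_0}B\big(F(\beta e_z+\chi h)-me_z\big)\big].\tag{5}$$

The projection $\mathbb P$ onto gradients is bounded on $L^s$ for $1<s<\infty$. The first term gives the field of two charged discs, which is bounded in each $L^s$, $2\le s<\infty$, uniformly in $D$.

Fix a large $s_0$. For small $\chi$ and $\zeta$, (5) is a contraction in every $L^s$ with $2\le s\le s_0$. The parameter derivatives of $\mathbf g$ obey linear equations with the same contraction constant, whose sources are bounded multiples of products of lower derivatives. By Hölder's inequality, $\mathbf g$ is $C^9$ with values in $L^s$ for $2\le s\le s_0/10$.

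As $u$ is a minimizer, $E_m'v=\int T\cdot\nabla\mathcal Jv$. In each phase $T$ is a smooth function of $(\nabla\mathcal J\zeta,\mathbf g,\beta,\chi)$, and it grows polynomially in $\mathbf g$ together with its derivatives. For large $s_0$, $T$ is therefore $C^9$ in $L^4$, and $E_m'$ is $C^9$ in $W^{-1/4,4}$. The same formulas bound $E_m''(v,v)$ and its variation by $C\|\nabla\mathcal Jv\|_{L^3}^2\le C\|v\|_{H^1}^2$. The capillary terms are smooth because $W^{3/4,4}$ is an algebra. ∎

## 3. Analysis of the critical mode

### 3.1. The potential of the fringing field

Let $\Lambda_\infty$ be the Fourier multiplier $|k|$ on the plane. Inside $\Omega$ we have $\Lambda u=\Lambda_\infty(1_\Omega u)-\kappa u$, where

$$\kappa(r)=\frac1{2\pi}\int_{|y|>R}\frac{dy}{|x-y|^3}=\sum_{j\ge0}\frac{(3/2)_j^2}{(2j+1)\,j!^2}\frac{r^{2j}}{R^{2j+1}}=\frac1R+\frac{3r^2}{4R^3}+\dots\tag{6}$$

In the interior, $L$ thus has the symbol $(|k|-b)^2+U(r)$, with $U=1-b^2+2b\kappa$. The next estimate shows that the potential $U$ also controls functions that reach the wall. Let $A$ be the square root of the Neumann Laplacian on $\Omega$.

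**Lemma 2.** *For $1\le b\le2$ and $u\in H^1(\Omega)$,*

$$Q_b(u)\ge\tfrac12\|(A-b)u\|^2+\int_\Omega U\big(\min(r,R/2)\big)u^2-O(R^{-\infty})\|u\|^2.\tag{7}$$

*Proof.* Let $\Gamma_t$ be the heat kernel of the plane, $I_t=\Gamma_t*1_\Omega$, and $d\mu=dt/(2\sqrt\pi\,t^{3/2})$. Then

$$k=\int(1-e^{-tk^2})\,d\mu,\qquad\kappa=\int(1-I_t)\,d\mu,\qquad N=\int N_t\,d\mu,$$

where $N_t(u)=\frac12\iint_{\Omega^2}\Gamma_t(x-y)[u]^2$.

For $y\in\Omega$, the outward derivative of $\Gamma_t(\cdot-y)$ on the wall is non-positive. By the maximum principle the Neumann heat kernel exceeds $\Gamma_t$, so $N_t\le\langle u,(1-e^{-tA^2})u\rangle$. This comparison is classical; see Nazarov (2021) for related comparisons of fractional Laplacians. Since $\Gamma_t$ is positive definite, we also have $N_t\le\int I_tu^2$.

We use the first bound for $t<R$ and the second for $t>R$:

$$N(u)\le\big\langle u,\big(A+(\pi R)^{-1/2}e^{-RA^2}\big)u\big\rangle-\int\tilde\kappa u^2,\qquad\tilde\kappa=\int_R^\infty(1-I_t)\,d\mu .$$

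The function $\tilde\kappa$ increases with $r$. For $r\le R/2$ it differs negligibly from $\kappa$, because there $1-I_t\le e^{-R^2/16t}$. Finally, $2b(\pi R)^{-1/2}e^{-Rk^2}\le\frac12(k-b)^2+e^{-R/4}$ for large $R$. ∎

### 3.2. Separation of the centre from the wall

In this subsection $b=1+1/R+O(R^{-3/2})$, so that $U(0)=O(R^{-3/2})$. Put $\varrho=R^{0.95}$. Where $r$ is comparable to $\varrho$, the potential $U$ is positive and of order $R^{-1.1}$.

A tempered family $w$ is called *slow* if there are $C$ and $\nu\in(0,1/2]$ such that

$$\|\partial_x^\alpha w\|_{L^s(r<K\varrho)}=O(R^{C-\nu|\alpha|})\quad\text{for all fixed }\alpha,\ K\text{ and }2\le s<\infty .$$

For fields in three dimensions we use balls of radius $K\varrho$ and horizontal derivatives only. After multiplication by a smooth cutoff on the scale $\varrho$, a slow function has negligible spectrum in $|k|\ge R^{-\nu/2}$.

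Let $\eta$ be such a radial cutoff, equal to one for $r\le\varrho$ and zero for $r\ge2\varrho$. Let $\Pi$ be a smooth radial Fourier multiplier, equal to one for $||k|-1|\le1/20$ and zero for $||k|-1|\ge1/10$.

**Lemma 3.** *Let $u$ and $w$ be tempered in $H^1(\Omega)$.*

*(i) If $w$ is slow, then $Q_b(w)\ge C^{-1}R^{-1.1}\|w\|_{H^1}^2-O(R^{-\infty})$.*

*(ii) Suppose that $(L-e)u$ is slow for a number $e=O(R^{-3/2})$, and put $v=\Pi(\eta u)$. Then $u-v$ is slow and $(L-e)v$ is negligible. Moreover $v$ and its derivatives are negligible for $r>3\varrho$.*

*Proof.* (i) We have

$$b^2\|\eta w\|^2=\langle w,-\Delta(\eta^2w)\rangle-\langle(A-b)w,(A+b)\eta^2w\rangle .$$

The first term is at most $R^{-\nu}\|w\|^2+O(R^{-\infty})$. Together with $\|w\|_{H^1}\le C(\|(A-b)w\|+\|w\|)$, this gives

$$\|w\|_{H^1}^2\le C\|(A-b)w\|^2+C\int_{r>\varrho}w^2+O(R^{-\infty}).$$

Now apply (7), and absorb $U(0)\|w\|^2$ using $R^{-3/2}\ll R^{-1.1}$.

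(ii) In the variables $x/\varrho$ and $R^{0.55}k$ the problem is semiclassical, with small parameter $R^{-0.4}$. On the region $r\le K\varrho$, $|k|\ge R^{-0.55}$, the symbol $P=(|k|-b)^2+U-e$ satisfies

$$|\partial_x^\alpha\partial_k^{\alpha'}P|\le C\varrho^{-|\alpha|}R^{0.55|\alpha'|}P_0,\qquad P_0=R^{-1.1}+(|k|-b)^2 .$$

The weight $P_0$ is an order function, uniformly in $R$. Outside the set $\mathcal N=\{r<\varrho/2,\ ||k|-1|<1/40\}$ we have $P\ge P_0/C$.

Let $a$ be a symbol that obeys these estimates with $P_0$ replaced by one, and is supported in $\{r\le K\varrho,\ |k|\ge R^{-\nu/2}\}\setminus\mathcal N$. Repeated division by $P$ in the composition formula (Zworski 2012, ch. 4) gives

$$\mathrm{Op}(a)=\mathrm{Op}(a')\mathrm{Op}(P)+O(R^{-\infty}),$$

with $a'$ tempered and supported in the same set. For this step $P$ may be modified near $k=0$ and at large $r$, where $a$ vanishes.

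Let $\tilde u$ be $u$ cut off smoothly beyond $r=3K\varrho$. The discarded part contributes a slow function on $r<2K\varrho$, through the kernel $|x-y|^{-3}$. So $\mathrm{Op}(P)\tilde u$ is slow there, and every such $\mathrm{Op}(a)\tilde u$ is negligible. By interior regularity and interpolation, its derivatives are negligible too.

Hence on $r<K\varrho/2$ the function $u-v$ agrees, up to negligible terms, with the part of $\tilde u$ in $|k|\le2R^{-\nu/2}$. It is therefore slow. Next,

$$\mathrm{Op}(P)v=\Pi\eta\,\mathrm{Op}(P)\tilde u+[\mathrm{Op}(P),\Pi\eta]\tilde u .$$

The first term is negligible by slowness. The symbol expansion of the commutator is supported outside $\mathcal N$, so the second is negligible as well. Finally, the kernels of $\Pi$ and $\Lambda_\infty\Pi$ decay rapidly. This gives the statement for $r>3\varrho$ and allows us to replace $\mathrm{Op}(P)v$ by $(L-e)v$. ∎

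### 3.3. Threshold and shape of the mode

A ring of minimal wavevectors in a weak trap leads to a radial oscillator with a small angular splitting. This picture is known from spin–orbit coupled gases (Chen *et al* 2014). Here the trap is the potential (6), and its length scale is

$$\ell=(2/3)^{1/4}R^{3/4}.$$

**Theorem 1.** *There is an $R_0$ such that, for $R\ge R_0$, the form $Q_b$ on functions of mean zero first degenerates at*

$$b_c=1+\frac1R+\sqrt{\frac38}\,R^{-3/2}+O(R^{-2}).\tag{8}$$

*Its kernel is spanned by one axisymmetric function $\phi$ with $\phi(0)=1$, and the next eigenvalue is at least $R^{-3}$. Up to a negligible error in $X$,*

$$\phi(r)=\int J_0(kr)\Phi(\xi)\,d\xi,\qquad k=b_c+\xi/\ell\in[0.9,1.1],\tag{9}$$

*where $\Phi\to(2\pi)^{-1/2}e^{-\xi^2/2}$ in $L^1\cap L^2$. Outside a discrete set of radii, $\phi(R)\ne0$.*

Thus $\phi\approx J_0(b_cr)\,e^{-r^2/2\ell^2}$, a central spike surrounded by decaying rings.

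*Proof.* Let $b=1+1/R+\tau R^{-3/2}$ with $0\le\tau\le2$. By (7), all eigenvalues exceed $-CR^{-3/2}$. Let $u$ be a normalized eigenfunction with eigenvalue $e=O(R^{-3/2})$ and angular number $l$. By Lemma 3(ii), $w=u-v$ is slow and $Q_b(w)-e\|w\|^2$ is negligible. By Lemma 3(i), $w$ is negligible in $H^1$, and then in $X$ by elliptic regularity.

Write the radial part of $\hat v$ as $k^{-1/2}f(k)$, normalized so that $\|f\|=\|v\|=1$. Then

$$Q_b(v)=\int(k-b)^2|f|^2dk+\int_{r<R/2}U|v|^2+O(R^{-\infty}).\tag{10}$$

Multiplication by $r^2$ acts on $f$ as $T_l=-\partial_k^2+(l^2-\frac14)k^{-2}$. The localization of $v$ gives $\|\partial_k^jf\|\le C_j\varrho^j$ and $|l|\le C\varrho$.

Suppose that $l\ne0$. The axisymmetric function $v_0$ with the same $f$ satisfies $\|r^jv_0\|\le C_j\varrho^j$. It therefore obeys (10) and has negligible mean. Expanding $(T_0+l^2k^{-2})^j$ gives

$$|\langle f,(T_l^j-T_0^j)f\rangle|\le C_jl^2\varrho^{2j-2}.$$

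Truncating (6) at $j=30$ leaves an error $O(R^{-4})$. Hence

$$Q_b(v)-Q_b(v_0)=\frac{l^2}{R^3}\Big(\frac{3b}2\int\frac{|f|^2}{k^2}dk+O(R^{-0.1})\Big)\ge\frac{1.1}{R^3}.$$

So the lowest eigenfunction is axisymmetric.

For $l=0$, (6) and (10) bound $Q_b-U(0)$ from below by the oscillator $(k-b)^2-\ell^{-4}\partial_k^2$, up to $O(R^{-3})$. Its first two eigenvalues are $\ell^{-2}$ and $3\ell^{-2}$. Its Gaussian ground state, cut off to the band, gives the matching upper bound with error $O(\ell^4/R^5)=O(R^{-2})$.

By the min–max principle, the lowest eigenvalue is simple, has the stated gap, and equals

$$U(0)+\ell^{-2}+O(R^{-2})=(\sqrt{3/2}-2\tau)R^{-3/2}+O(R^{-2}).$$

It decreases strictly with $b$, which yields (8). Since $R^{-2}\ll\ell^{-2}$, the rescaled $f$ converges to the Gaussian in the form norm of the oscillator. This implies (9).

For the last claim we rescale to the unit disc. There $\phi$ is the lowest radial mean-zero eigenfunction of $-\Delta-t\Lambda$, with $t=2b_cR$ and eigenvalue $-R^2$. This eigenvalue is continuous and strictly decreasing in $t$, so $R\mapsto t$ is a homeomorphism onto its image.

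A self-adjoint analytic family of forms with compact resolvent has a complete system of eigenfunctions analytic in $t\in\mathbb R$ (Kato 1976, ch. VII). At $t=0$ these are $J_0(jr)$ with $J_1(j)=0$, and their boundary values do not vanish. The boundary value on each branch thus has isolated zeros. Only finitely many branches can be lowest on a compact interval of $t$. ∎

## 4. The bifurcation equation and its coefficients

Put $\lambda=b-b_c$ and $\zeta=a\phi+w$, with $w$ orthogonal to $1$ and $\phi$. By Theorem 1 and elliptic regularity, $L$ has a tempered inverse on this complement. Lemma 1 and the implicit function theorem then determine $w(a,\lambda,p)$ for $|a|+|\lambda|+|p|\le R^{-C}$. By uniqueness, $w$ is axisymmetric. The small equilibria are exactly the zeros of

$$G(a,\lambda,p)=E'(a\phi+w)\,\phi .$$

The function $G$ has tempered derivatives up to order eight, and it is odd in $a$ at $p=0$. Since $E''$ stays positive on the complement, an equilibrium is stable exactly when $G_a>0$.

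**Lemma 4.** *Let $m(\beta_0)=2$. As $R\to\infty$ and $D/R\to\infty$, the following hold at the origin.*

*(i) The coefficients $n=-G_{a\lambda}$ and $\gamma=G_{aaa}/6$ satisfy*

$$n\sim2\sqrt\pi\,\ell,\qquad\gamma\sim\frac{15}{8\pi}\ln R .$$

*(ii) All derivatives of $G(0,\lambda,p)$ of order at most three are negligible.*

*(iii) $G_{aa\chi}\to-2\sqrt3\,m'(\beta_0)$ and $G_{aac}\to0$.*

### 4.1. Proof of (i)

From (3) and (4), $n=2N(\phi)$ and $\gamma=4E_4(\phi)$. The identity $Q_{b_c}(\phi)=0$ and Plancherel's theorem applied to (9) give $n\sim2\|\phi\|^2\sim2\sqrt\pi\,\ell$.

Inserting the large-argument form of $J_0$ in (9) shows that, up to negligible terms,

$$|\phi|+|\nabla\phi|\le C(1+r)^{-1/2}\mathcal A(r/\ell)+C(1+r)^{-3/2},$$

with $\mathcal A$ bounded in $L^2\cap L^\infty$. Therefore

$$\|\phi\|_{W^{1,3}}^3\le CR^{3/8},\qquad\|\phi\|_{W^{1,4}}^4\le C\ln R.\tag{11}$$

In (4), the pairs with $|x-y|>K$ contribute $O(K^{-3}\ln R)$. In what remains, the regions $r<K'$ and $r>\ell/K'$ contribute $O(1)$ for fixed $K$ and $K'$. In between, on each disc of radius $K$, $\phi$ is a plane wave of unit wavenumber and amplitude $\sqrt{2/\pi r}$. The relative $C^1$ error is arbitrarily small for large $K'$ and $R$.

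For $\zeta=\cos x_1$, the mean of $|\nabla\zeta|^4$ is $3/8$. The mean of $\int[\zeta]^4|x-y|^{-5}dy$ is $8\int_{\mathbb R}s^{-4}\sin^4(s/2)\,ds=2\pi/3$. The density of $4E_4$ is thus $\frac12-\frac3{16}=\frac5{16}$. Letting $R$, $K'$ and $K$ tend to infinity in this order, we find

$$\gamma\sim\frac5{16}\int_1^\ell\Big(\frac2{\pi r}\Big)^22\pi r\,dr\sim\frac{15}{8\pi}\ln R .$$

### 4.2. Proof of (ii)

We show by induction that the Taylor coefficients $w_j$ of $w(0,\lambda,p)$ are slow. Each solves

$$Lw_j=f_j+\text{const}+t_j\phi$$

with tempered Neumann data. The corresponding coefficient of $G(0,\lambda,p)$ is $t_j\|\phi\|^2$.

By (5), the source $f_j$ is built from the lower coefficients, the field of the flat pool and the explicit bottom term in (2). The last two vary horizontally on the scale $R$ and are slow. The operations involved are products, horizontal derivatives, multiplication by $1_{V_0}$, the projection $\mathbb P$, the operator $\nabla\mathcal J$ and its adjoint.

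Each operation preserves slowness. On a ball of radius $K\varrho$, the function $1_{V_0}$ does not depend on $x$. For the integral operators, split the argument by a cutoff on the scale $\varrho$. On the near part they commute with horizontal derivatives. On the far part, every derivative of the kernel gains a factor $\varrho^{-1}$. So $f_j$ is slow.

By (9), a slow function has a negligible product with $\phi$, and $\phi$ is negligible at the wall. Testing the equation with $\phi$ shows that $t_j$ is negligible. Lemma 3(ii) now gives $w_j=v+\text{slow}$, with $Lv$ negligible. By the spectral gap, $v$ is negligibly close to a multiple of $\phi$. This multiple is negligible because $w_j\perp\phi$. Hence $w_j$ is slow.

### 4.3. Proof of (iii)

Let $\partial$ stand for $\partial_\chi$ or $\partial_c$, and put $w_1=\partial w$ at the origin. The derivative of the reduced energy is $(\partial E)(a\phi+w)$. At $\lambda=0$, $p=0$ we have $w=a^3w_3+O(a^5)$, where $Q(w_3,\cdot)=-\frac16E''''(\phi,\phi,\phi,\cdot)$ on the complement. Since $Q(w_1,\cdot)=-\partial E'$ there,

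$$\partial G_{aa}=\partial E'''(\phi,\phi,\phi)+E''''(\phi,\phi,\phi,w_1).\tag{12}$$

*The second term tends to zero.* By scale invariance, the force $\partial_\chi E'$ has the form $f^0(x/R)$. Here $f^0$ is bounded in $W^{-1/4,4}$ and uniformly smooth inside the unit disc. As $H^{0.3}\subset W^{1/4,4/3}$, its norm in $H^1(\Omega)^*$ is $O(R^{1.3})$. The force $\partial_cE'$ has norm $O(R^{1/2})$. Since $w_1$ is slow, Lemma 3(i) gives $\|w_1\|\le CR^{2.4}$. Integrating the equation for $w_1$ shows that its pressure constant is $O(1)$.

Let $\eta_K$ equal one for $r<2K\varrho$ and zero for $r>3K\varrho$. On $r<K\varrho$, up to negligible terms,

$$w_1=-\partial E'+\text{const}+(\Delta+2b\Lambda_\infty-2b\kappa)(\eta_Kw_1)+2b\Lambda_\infty\big((1-\eta_K)1_\Omega w_1\big).$$

The last term is $O(\varrho^{-2}\|w_1\|)=O(R^{1/2})$, and its gradient is $O(R^{1/2}/\varrho)$. We estimate the preceding term by Bernstein's inequality, using slowness. For $S(K)=\sup_{r<K\varrho}(|w_1|+\varrho|\nabla w_1|)$ this gives

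$$S(K)\le CR^{1/2}+CR^{-\nu/2}S(3K).$$

Finitely many iterations yield $S(K)\le CR^{1/2}$, so $|\nabla w_1|\le CR^{-0.45}$ for $r<8\varrho$. By (4) and (11), this region contributes $O(R^{3/8-0.45})$ to (12). Pairs with one point outside it contribute $O\big(R^{3/8}(R^{1/2}\varrho^{-3}+R^{2.4}\varrho^{-4})\big)$. Both tend to zero.

*The first term.* It vanishes for $\partial_c$. For $\partial_\chi$, equation (1) gives

$$\partial_\chi E=-\frac12\int_{V_\zeta}h\cdot\Sigma h,\qquad\Sigma=\mathrm{diag}(m/\beta,\,m/\beta,\,m'),$$

where $h=\nabla u$ at $\chi=0$. We may take for $\zeta$ the function (9) cut off at $r=4\varrho$. Expanding the Coulomb field of the surface charge, we have in the fluid

$$h=h^0-\frac m2\nabla(\psi_1+\psi_2+\psi_3+\dots),\qquad\psi_j=\frac{(-1)^j}{j!}e^{z\Lambda_\infty}\Lambda_\infty^{j-1}\zeta^j .$$

Here $h^0=-\frac m2e_z+h^e$ is the field of the flat pool, continued from below. Near the centre, derivatives of $h^e$ of order $j$ are $O(R^{-j})$, and $h^e(0)=O(R^2/D^2)$. The cubic part of $\int h\cdot\Sigma h$ consists of four groups.

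1. There is the volume term $-m\int_{V_0}h^0\cdot\Sigma\nabla\psi_3$. Moving the operator onto $h^0$ turns it into $\int\zeta^3Z$, with $Z=O(R^{-2})$ on $r<R/2$ by scaling. It tends to zero by (11).

2. There are surface terms containing $h^e$ or its derivatives. After a cutoff on the scale $\varrho$, their coefficients have Fourier transforms that are $o(1)$ in $L^1$ and negligible for $|k|>1/2$. The remaining factor is trilinear in $\phi$. Its transform is bounded for $|k|\le1/2$, because the convolution of three circles with radii in $[0.9,1.1]$ has bounded density there. These terms tend to zero.

3. The other surface terms linear in $\psi$ are proportional to $\int(\zeta\Lambda_\infty^2\zeta^2-\zeta^2\Lambda_\infty^2\zeta)=0$.

4. The rest is $b\int\zeta\,\nabla\psi_1\cdot\Sigma\nabla\psi_1|_{z=0}+2b\int_{V_0}\nabla\psi_1\cdot\Sigma\nabla\psi_2$. As $\psi_1$ is localized, $V_0$ may be replaced by the lower half-space. The horizontal and the vertical part of $2\int\nabla\psi_1\cdot\nabla\psi_2$ each equal $-\int\zeta|\nabla\zeta|^2$. The total is $b\,m'\int\zeta\big[(\Lambda_\infty\zeta)^2-|\nabla\zeta|^2\big]$.

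Now $2\pi\int_0^\infty J_0(k_1r)J_0(k_2r)J_0(k_3r)\,r\,dr$ is the reciprocal of the area of the triangle with sides $k_1,k_2,k_3$ (Watson 1944, §13.46). With (9) this gives

$$\int\phi(\Lambda_\infty\phi)^2\to\frac4{\sqrt3},\qquad\int\phi|\nabla\phi|^2=-\frac12\int\phi^2\Delta\phi\to\frac2{\sqrt3}.$$

The cubic part of $\partial_\chi E(a\phi)$ therefore tends to $-m'(\beta_0)a^3/\sqrt3$. This proves (iii). ∎

As a check, apply the same formulas to periodic patterns with the linear law $M=\chi H$. They give the ridge coefficient $5/16$ and the hexagon coefficient $3\chi/8$. These are the small-$\chi$ limits of equations (30a,b) of Friedrichs and Engel (2001).

## 5. Comparison of fixed and growing containers

We enlarge $R_0$ so that $\gamma>0$ for $R\ge R_0$.

### 5.1. Fixed radius

At $p=0$, the origin is a nondegenerate saddle of $G$ in the $(a,\lambda)$ plane. It persists as a critical point $(a_*,\lambda_*)=O(|p|)$. We define the imperfection and the quadratic coefficient by

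$$\delta=-G(a_*,\lambda_*,p),\qquad q=-\tfrac12G_{aa}(a_*,\lambda_*,p).$$

**Theorem 2.** *Fix $R\ge R_0$ and $\varepsilon>0$, and let $\chi$, $|\cos\theta_c|$ and $1/D$ be small enough. All equilibria near $(\zeta,b)=(0,b_c)$ are axisymmetric. For $\delta\ne0$ they form two curves. One of them, the primary branch, continues the meniscus at zero field.*

*(i) If $q^3/\delta<27\gamma^2(1-\varepsilon)$, the primary branch is stable and has no turning point. A spike ($\delta>0$) or a dimple ($\delta<0$) grows continuously with the field. If $q^3/\delta>27\gamma^2(1+\varepsilon)$, the branch has an unstable backward segment.*

*(ii) Suppose that $\phi(R)\ne0$, which excludes only a discrete set of radii. There are a constant $C$ and a value $c_*=O(\chi+D^{-3})$ such that the first case holds whenever*

$$|\cos\theta_c-c_*|\ge C(\chi+D^{-3})^3.\tag{13}$$

*The primary branch is then the only small equilibrium for $\lambda\le\lambda_*$.*

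*Proof.* We follow the unfolding of the pitchfork (Golubitsky and Schaeffer 1985). The symbol $o(1)$ refers to shrinking $p$ and the neighbourhood.

Consider $t^{-2}[G(a_*+ty,\lambda_*+t,p)+\delta]$. It is regular at $t=0$. For $p=0$ it vanishes at $y=0$, with $y$-derivative close to $-n$. The implicit function theorem gives a curve $a_0(\lambda)$ through the saddle on which $G=-\delta$. This curve is $O(|p|)$ together with its derivatives.

With $s=a-a_0(\lambda)$ we can write $G=sG_1(s,\lambda)-\delta$. Here $G_1(0,\lambda_*)=0$ and $\partial_sG_1(0,\lambda_*)=-q$, while $\partial_\lambda G_1=-n+o(1)$ and $\partial_s^2G_1=2\gamma+o(1)$.

Solve $G_1=y$ for $\lambda=\Theta(s,y)$. The equilibria are the two curves $\lambda(s)=\Theta(s,\delta/s)$, one for each sign of $s$. The mixed derivative of $\Theta$ contributes only $O(\delta/s)=o(\delta/s^2)$ to the slope. Therefore

$$n(\lambda-\lambda_*)\simeq\gamma s^2-qs-\frac\delta s,\qquad n\lambda'(s)\simeq2\gamma s-q+\frac\delta{s^2},\tag{14}$$

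where $\simeq$ means that each term carries its own factor $1+o(1)$.

The curve with $s\delta>0$ leaves the neighbourhood towards lower fields. Since $Q_b$ is positive definite for $b<b_c$, it continues uniquely and stably to zero field.

For $\delta>0$, the minimum of $2\gamma s+\delta/s^2$ over $s>0$ is $3(\gamma^2\delta)^{1/3}$. Comparing it with $q$ gives the criterion in (i). The case $\delta<0$ is symmetric. On a solution curve $G_a=-s\lambda'\,\partial_\lambda G_1$, so stability means $s\lambda'>0$.

For (ii), note that $\partial\delta/\partial c=2\pi R\phi(R)+o(1)$. Hence $\delta$ has a single zero $c_*=O(\chi+d)$, and $|\delta|\ge|c-c_*|/C$. As $|q|\le C(\chi+d+|c-c_*|)$, condition (13) with a large constant implies $|q|^3\le\gamma^2|\delta|$. This is the first case of (i). On the second curve,

$$\gamma s^2+|\delta/s|\ge1.8\,(\gamma^2|\delta|)^{1/3}|s|\ge1.8\,|qs|,$$

so (14) gives $\lambda>\lambda_*$. ∎

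The proof also quantifies the wetting hysteresis proposed by Gollwitzer *et al* (2009). Differentiate $\Theta(s,\delta/s)$ with respect to $c$ at fixed $s$, for $\phi(R)\ne0$. The branches belonging to an advancing angle $\theta_a$ and a receding angle $\theta_r$ are then seen to be displaced, at equal amplitude $s$, by

$$\Delta b_{\rm wet}\simeq\frac{2\pi R\,|\phi(R)|\,(\cos\theta_r-\cos\theta_a)}{n\,|s|}.$$

### 5.2. Growing radius

Let $\chi_d=\chi m'(\beta_0)$ be the differential susceptibility at the threshold, and put $q_0=\sqrt3\,\chi_d$.

**Theorem 3.** *There is an $\alpha_0>0$ with the following property. Fix $0<\alpha<\alpha_0$ and $t>0$, and let $\chi\to0$ with*

$$\chi^{-\alpha}\le R\le\chi^{-\alpha_0},\qquad|\cos\theta_c|\le t\chi,\qquad D\ge\chi^{-1/2}.$$

*Then there is a threshold $\lambda_0=O(R^C\chi)$ such that, in $C^2$ on bounded sets,*

$$\frac{\gamma^2}{q_0^3}\,G\Big(\frac{q_0}\gamma\hat a,\ \lambda_0+\frac{q_0^2}{n\gamma}\hat\lambda,\ p\Big)\longrightarrow\hat a^3-\hat a^2-\hat\lambda\hat a.\tag{15}$$

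*The spike branch has a turning point at $\lambda=\lambda_0-\Delta b$ and $a=a_{\rm t}$, where*

$$\Delta b\sim\frac{\sqrt\pi}5\Big(\frac32\Big)^{1/4}\frac{\chi_d^2}{R^{3/4}\ln R},\qquad a_{\rm t}\sim\frac{4\sqrt3\,\pi}{15}\,\frac{\chi_d}{\ln R}.\tag{16}$$

*For fixed $\varepsilon>0$, small $\chi$ and $\lambda_0-\Delta b<\lambda<\lambda_0-\varepsilon\Delta b$, there are exactly three equilibria with $\|\zeta\|_X\le R^{-C}$. They are a stable surface without a spike, an unstable spike and a stable spike.*

*Proof.* We have $|p|=O(\chi)$ and $d\le\chi^{3/2}$. Choose $\alpha_0$ so small that $R^C\chi^{1/2}\to0$ for each of the finitely many exponents $C$ that occur. Since $R\ge\chi^{-\alpha}$, every negligible quantity is $O(\chi^4)$.

Define $\lambda_0$ by $G_a(0,\lambda_0,p)=0$. For $|a|+|\lambda|\le R^C\chi$, Taylor's theorem and Lemma 4 give

$$G(0,\lambda,p)=O(R^C\chi^4),\qquad G_a(0,\lambda,p)=-(n+o(1))(\lambda-\lambda_0),$$

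$$G_{aa}(0,\lambda,p)=-2q_0+o(\chi),\qquad G_{aaa}(a,\lambda,p)=6\gamma+o(1).$$

In the third formula we used $G_{aa}(0,\lambda,0)=0$ and $R^Cd=o(\chi)$. Lemma 4(ii) also gives $\partial_\lambda^jG(0,\lambda,p)=O(R^C\chi^{4-j})$ for $j=1,2$. Together with the tempered bounds on the higher derivatives, these estimates prove (15).

The limit has a nondegenerate fold at $(\hat a,\hat\lambda)=(1/2,-1/4)$, which persists under $C^2$ perturbations. So $\Delta b\sim q_0^2/(4n\gamma)$ and $a_{\rm t}\sim q_0/(2\gamma)$. Lemma 4(i) turns these into (16).

For $-1/4<\hat\lambda<0$, the limit has the simple zeros $0$ and $\frac12(1\pm\sqrt{1+4\hat\lambda})$, with positive slope at the outer two. There are no further zeros, because $G_{aaa}>0$ throughout a neighbourhood of size $R^{-C}$. ∎

**Corollary.** *Let $R_1\ge R_0$ lie outside the exceptional discrete set. There is a number $t$ such that the following holds for every $\alpha\in(0,\alpha_0)$ and all small $\chi$, with $\cos\theta_c=t\chi$ and $D\ge\chi^{-1/2}$. In the container of radius $R_1$ the spike grows continuously and without hysteresis near the threshold. With the same fluid, contact angle and depth, the bifurcation is backward for every radius between $\chi^{-\alpha}$ and $\chi^{-\alpha_0}$.*

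*Proof.* Take $|t|$ large, with the sign of $\phi(R_1)$. At the radius $R_1$, condition (13) holds and $\delta>0$, so Theorem 2 applies. Theorem 3 covers the larger radii. ∎

## 6. Discussion and Conclusion

The direction of the bifurcation is decided by the ratio $q^3/\delta$. At fixed radius both $q$ and $\delta$ are of first order in the small parameters, so the imperfection prevails. The quadratic term need not vanish for the bifurcation to be forward.

In a wide, deep pool the fringing field pushes the critical mode away from the wall. The imperfection then decays faster than any power of $R$, while the quadratic coefficient tends to $\sqrt3\,\chi_d$. The backward bifurcation thus returns at a radius that grows more slowly than any power of $1/\chi$. A tunnelling estimate for the potential (6) suggests a radius of order $\ln^2(1/\chi)$, but we have not proved this.

The results are asymptotic and local. We have not computed $R_0$ or $\alpha_0$, and equilibria of large amplitude are not excluded. The experiment of Gollwitzer *et al* (2009) has $R\approx9$, $D\approx6$, an initial susceptibility of $1.2$ and $\theta_c=10^\circ$, so the theorems do not apply to it directly. They show that the forward bifurcation found there for one container occurs for a continuum of radii and magnetization laws. They also show that it is stable against non-axisymmetric perturbations, and that it gives way to the hysteresis (16) as the container grows.

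## References

Chen X, Rabinovic M, Anderson B M and Santos L 2014 Ring model for trapped condensates with synthetic spin-orbit coupling, arXiv:1406.4938

Cowley M D and Rosensweig R E 1967 *J. Fluid Mech.* **30** 671

Daniels P G 1977 *Proc. R. Soc. A* **358** 173

Friedrichs R and Engel A 2000 *Eur. Phys. J. B* **18** 329

Friedrichs R and Engel A 2001 *Phys. Rev. E* **64** 021406

Gailitis A 1977 *J. Fluid Mech.* **82** 401

Gollwitzer C, Spyropoulos A N, Papathanasiou A G, Boudouvis A G and Richter R 2009 *New J. Phys.* **11** 053016

Golubitsky M and Schaeffer D G 1985 *Singularities and Groups in Bifurcation Theory* vol 1 (Springer)

Groves M D and Horn J 2018 Small-amplitude static periodic patterns at a fluid-ferrofluid interface, arXiv:1801.08478

Hall P and Walton I C 1977 *Proc. R. Soc. A* **358** 199

Hill D J, Lloyd D J B and Turner M R 2021 Localised radial patterns on the free surface of a ferrofluid, arXiv:2003.12324

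Kato T 1976 *Perturbation Theory for Linear Operators* (Springer)

Nazarov A I 2021 On comparison of fractional Laplacians, arXiv:2108.05416

Parini E and Stylianou A 2017 A free boundary approach to the Rosensweig instability of ferrofluids, arXiv:1704.05722

Rosensweig R E 1985 *Ferrohydrodynamics* (Cambridge University Press)

Runst T and Sickel W 1996 *Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations* (de Gruyter)

Spyropoulos A N, Papathanasiou A G and Boudouvis A G 2019 *J. Fluid Mech.* **870** 389

Watson G N 1944 *A Treatise on the Theory of Bessel Functions* (Cambridge University Press)

Zworski M 2012 *Semiclassical Analysis* (American Mathematical Society)
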